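\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}

\title{Occupation times of general L\'evy processes at a fixed time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint law of a L\'evy process at a fixed time $t$ and the time it has spent below a level. Wu, Zhou and Yu computed a double Laplace transform of this law, excluding compound Poisson processes. We give the law itself for every L\'evy process, and find the exact range of parameters in which the transform is finite. Away from its two extreme values, the occupation time has a conditional density given the position, except on one explicit event that requires bounded variation and a drift. The joint law is analytic in the times spent on the two sides, uniformly in the level, if and only if the characteristic exponent satisfies a sector condition. Under the scale-invariant form of this condition and a positivity assumption, the density at any level is at most a constant times the density at the starting level. For symmetric processes this is a universal bound by the arcsine density.
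\end{abstract}

\section{Introduction}

L\'evy \cite{Le} found in 1939 that the time a Brownian motion spends below its starting point during $[0,t]$ has the density
\begin{equation}\label{arc}
\frac1{\pi\sqrt{a(t-a)}},\qquad 0<a<t.
\end{equation}
We ask what replaces \eqref{arc} for an arbitrary L\'evy process $X$ and an arbitrary level, when the final position is also recorded. Only the distance from the starting point to the level matters, so we take $X_0=0$ and put
\[
A_t^b=\int_0^t\one_{\{X_s\le b\}}\,ds,\qquad b\in\R.
\]

Earlier work falls into two groups. The first computes transforms. Gu\'erin and Renaud \cite{GR} treated spectrally negative processes. For any $X$ that is not compound Poisson, Wu, Zhou and Yu \cite[Theorem 3.1]{WZY} expressed
\begin{equation}\label{V}
V=\E\big[e^{-pA^b_{e(q)}};\,X_{e(q)}>y\big],\qquad q>0,\ p>-q,\ y\ge b,
\end{equation}
through Wiener--Hopf factors, where $e(q)$ is an independent exponential time of rate $q$. Two inversions separate \eqref{V} from the law at a fixed time. Landriault, Li and Lkabous \cite{LLL} carried out one of them for the occupation time of a spectrally negative process, and both for a few special models.

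The second group works at a fixed time. For $b=0$, Sparre Andersen's identity reduces the problem to the time of the supremum, whose joint law with $X_t$ was given by Chaumont \cite{C13}; see \cite{ADP,Pi} for moments and a Poisson representation. For general $b$, an identity of Dassios \cite{Da} expresses the distribution function through two independent extrema; see also \cite{C99}. His identity already implies the formula of \cite{WZY}, compound Poisson case included. It does not tell us whether there is a density, how smooth it is, or how large it can be.

This paper answers these questions. Theorem \ref{T1} gives the law of $(A_t^b,X_t)$ with no transform and no hypothesis on $X$. Theorem \ref{T2} locates its singular part. Theorem \ref{T3} gives a necessary and sufficient condition for uniform analyticity, and Theorem \ref{T4} compares the densities at different levels. Corollary \ref{C1} replaces the range $p>-q$ by the exact one.

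The main difficulty lies in Theorem \ref{T3}. It assumes no transition densities, moments, symmetry or scaling, whereas the estimates of time derivatives for first passage in \cite{KMR} need completely monotone jumps. Our proof has two steps. A Volterra expansion reduces the problem to probabilities of polyhedra in $\R^k$. We then continue these probabilities to complex times, with a bound $C^k$ and a radius independent of $k$. This step builds on Arak's method of triangular functions \cite{Ar}; polyhedral estimates for symmetric laws, with constants depending on the number of faces, are in \cite{GZ}.

Section 2 collects known facts and Section 3 states the results. Sections 4 and 5 contain the proofs, apart from the polyhedral estimate, which is in the Appendix. Examples and conclusions follow in Sections 6 and 7.

\section{Some preliminary results}

Write $\E e^{\ii\xi X_t}=e^{-t\Psi(\xi)}$, $\oX_t=\sup_{s\le t}X_s$ and $\uX_t=\inf_{s\le t}X_s$, and let $X'$ be an independent copy of $X$. Compound Poisson processes have no drift. If $X$ is not compound Poisson, its resolvent has no atoms \cite[Proposition I.15]{Be}; by the compensation formula, almost surely no jump then starts or ends at a given point.

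Put $\R_+=(0,\infty)$ and $\R_-=(-\infty,0]$. For $q>0$ and $\pm\re\theta\ge0$, let
\begin{equation}\label{kappa}
\kappa_\pm(q,\theta)=\exp\Big(\int_0^\infty\frac{dt}t\int_{\R_\pm}(e^{-t}-e^{-qt-\theta x})\,\PP(X_t\in dx)\Big).
\end{equation}

\begin{Lemma}\label{WH}
There are possibly killed bivariate subordinators $(T^+,H^+)$ and $(T^-,-H^-)$, the ladder processes, with $\E e^{-qT_l^\pm-\theta H_l^\pm}=e^{-l\kappa_\pm(q,\theta)}$. We have $\kappa_+(q,\theta)\kappa_-(q,\theta)=q+\Psi(\ii\theta)$ for $\theta\in\ii\R$, and for $\re\eta\ge0\ge\re\theta$,
\begin{equation}\label{wh}
\int_0^\infty e^{-qt}\E e^{-\eta\oX_t-\theta(X_t-\oX_t)}dt
=\int_0^\infty e^{-qt}\E e^{-\theta\uX_t-\eta(X_t-\uX_t)}dt
=\frac1{\kappa_+(q,\eta)\kappa_-(q,\theta)}.
\end{equation}
\end{Lemma}

This is the Wiener--Hopf factorization \cite[Chapter VI]{Be}. The compound Poisson case follows by applying it to $X_t-\delta t$ and letting $\delta\downarrow0$.

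Let $U_\pm(ds,dz)$ be the potential measure of $(T^\pm,H^\pm)$, with transform $1/\kappa_\pm$. Differentiating $1/\kappa_\pm$ in $q$ shows that $U_\pm(ds,dz)=n_\pm(s,dz)\,ds$ on $s>0$, where
\begin{equation}\label{n}
n_\pm(s,\cdot)=\frac1s\int_{[0,s]\times\R}\PP(X_{s-v}\in\R_\pm,\ z+X_{s-v}\in\cdot\,)\,U_\pm(dv,dz).
\end{equation}

We next define a passage time $\tau_b$ and a possibly defective law $Q_b(du,dv,dz)$.
\begin{itemize}
\item For $b\ge0$, let $\tau_b=\inf\{t:\oX_t>b\}$ and $\ell=\inf\{l:H_l^+>b\}$. Then $Q_b$ is the law of $(T^+_{\ell-},\Delta T^+_\ell,H^+_\ell)$.
\item For $b<0$, let $\tau_b=\inf\{t:\uX_t\le b\}$ and $\ell=\inf\{l:H_l^-\le b\}$. Then $Q_b$ is the law of $(\Delta T^-_\ell,T^-_{\ell-},H^-_\ell)$.
\end{itemize}
In both cases we restrict to the event that $\ell$ precedes the killing time. The law $Q_b$ is known from Doney and Kyprianou \cite{DK}. For instance, if $b\ge0$ and $\Lambda$ is the L\'evy measure of $(T^+,H^+)$, then on $z>b$ it equals $\int_{m\in[0,b]}U_+(du,dm)\Lambda(dv,dz-m)$, and on $z=b$ it is carried by $v=0$.

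\begin{Lemma}[Dassios {\cite[Theorem 1]{Da}}]\label{Das}
For $r,s>0$, let $M_{r,s}=\inf\{b:A^b_{r+s}>r\}$. For every L\'evy process, $(M_{r,s},X_{r+s})$ has the law of $(\oX_r+\uX'_s,X_r+X'_s)$.
\end{Lemma}

Since $A^b_{r+s}$ is right-continuous in $b$,
\begin{equation}\label{incl}
\{A^b_{r+s}>r\}\subset\{M_{r,s}\le b\}\subset\{A^b_{r+s}\ge r\}.
\end{equation}
Hence, for all real $\alpha,\beta$,
\begin{equation}\label{path}
e^{-\alpha A_t^b-\beta(t-A_t^b)}=e^{-\beta t}+(\beta-\alpha)\int_0^te^{-\alpha r-\beta(t-r)}\one_{\{M_{r,t-r}\le b\}}\,dr.
\end{equation}

Let $\mu_t,\check\mu_t,\pi_t,\check\pi_t$ be the laws of $(\oX_t,X_t)$, $(\uX_t,X_t)$, $(X_t\vee0,X_t)$ and $(X_t\wedge0,X_t)$. The next lemma is the first step of the stick-breaking representation \cite{PU,GM}.

\begin{Lemma}\label{rec}
For $t>0$, $\ t\mu_t=\int_0^t\pi_{t-w}*\mu_w\,dw$ and $t\check\mu_t=\int_0^t\check\pi_{t-w}*\check\mu_w\,dw$.
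\end{Lemma}
\begin{proof}
Differentiate \eqref{wh} in $q$ using \eqref{kappa}, and invert the transform. Both sides are weakly continuous in $t$.
\end{proof}

\begin{Lemma}\label{two}
For each $\vartheta\in(0,1)$ there is $c_\vartheta>0$, independent of the dimension, with the following property. Let $f$ be holomorphic on a polydisc with real centre and radius $\rho$. If $|f|\le M$ there and $|f|\le m$ at its real points, then $|f|\le m^\vartheta M^{1-\vartheta}$ on the concentric polydisc of radius $c_\vartheta\rho$.
\end{Lemma}
\begin{proof}
To estimate $f(u'+\ii u'')$, apply the classical two-constants theorem to $\zeta\mapsto f(u'+\zeta u''/\|u''\|_\infty)$ on the upper half of the disc $|\zeta|<\rho/2$. The harmonic measure of the diameter tends to $1$ as $\zeta/\rho\to0$.
\end{proof}

\section{Main results}

\subsection{The primary results}

Let $\omega_t$ be the law of $(A_t^0,X_t)$. Part (i) below is essentially known \cite{C13}; we include it so that part (ii) is explicit.

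\begin{Theorem}\label{T1}
Let $X$ be any L\'evy process, $b\in\R$ and $t>0$.

(i) On $0<a<t$, $\ \omega_t(da,dy)=\big(n_-(a)*n_+(t-a)\big)(dy)\,da$. The remaining mass is $\PP(\oX_t=0,X_t\in dy)$ at $a=t$ and, unless $X$ is compound Poisson, $\PP(\uX_t=0,X_t\in dy)$ at $a=0$.

(ii) For every bounded Borel function $f$,
\begin{equation}\label{main}
\E f(A_t^b,X_t)=\E\big[f(t\one_{\{b\ge0\}},X_t);\tau_b>t\big]
+\int_{u+v\le t}Q_b(du,dv,dz)\int f(u+a,z+y)\,\omega_{t-u-v}(da,dy).
\end{equation}

(iii) If $0$ is regular for both open half-lines, then on $0<a<t$,
\begin{equation}\label{dens}
\PP(A_t^b\in da,X_t\in dy)=da\int_{u<a,\ v<t-a}\big(n_-(a-u)*n_+(t-a-v)\big)(dy-z)\,Q_b(du,dv,dz).
\end{equation}
\end{Theorem}

\begin{Remark}
For $b>0$, formula \eqref{main} says that the level may be moved to $X_{\tau_b}$ at time $\tau_b$, provided the time elapsed since the previous record is counted as time above the level. It is a continuous-time relative of Brandt's theorem on random walks \cite{Br}.
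\end{Remark}

Let $\mathcal C$ be the event of a single continuous crossing: $b\ne0$, $\tau_b<t$, $X$ is continuous at $\tau_b$, and $b(X_s-b)\ge0$ for all $s\in[\tau_b,t)$.

\begin{Theorem}\label{T2}
For any L\'evy process, $b\in\R$ and $t>0$, the law of $(A_t^b,X_t)$ on $\{0<A_t^b<t\}\setminus\mathcal C$ is absolutely continuous with respect to $da\,\PP(X_t\in dy)$. Moreover, $\PP(\mathcal C)=0$ unless $X$ has bounded variation and a drift $d$ with $bd>0$.
\end{Theorem}

The exception is real: if $X$ is a unit drift minus a Poisson process and $0<b<t$, then $A_t^b$ has an atom at $b$.

For $b,\xi\in\R$ and $y\in[-\infty,\infty)$, describe the joint law by
\[
F(r,s)=\E\big[e^{\ii\xi X_{r+s}};\ A^b_{r+s}>r,\ X_{r+s}>y\big],\qquad r,s>0.
\]

\begin{Theorem}\label{T3}
For any L\'evy process and $t_0>0$, the following are equivalent.

(i) There is $K$ such that $|\im\Psi|\le K(1/t_0+\re\Psi)$ on $\R$.

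(ii) There is $C$ such that, for all $b,\xi,y$, the function $F$ is real-analytic on $(0,t_0)^2$ and
\begin{equation}\label{an}
|\partial_r^j\partial_s^kF(r,s)|\le C^{j+k+1}\,j!\,k!\,r^{-j}s^{-k},\qquad j,k\ge0.
\end{equation}

(iii) There is $C$ such that, for all $b,\xi,y$, the derivative $\partial_rF$ exists on $(0,t_0)^2$ and $|\partial_rF|\le C/r$.

\noindent Under (i), the constant in (ii) depends only on $K$. In particular, for $t\le t_0$ the measure $\PP(A_t^b\in da,X_t>y)$ has on $(0,t)$ the real-analytic density $(\partial_s-\partial_r)F(a,t-a)$, where $\xi=0$.
\end{Theorem}

Condition (i) is preserved by independent sums. It holds for symmetric processes, compound Poisson processes, processes with a Gaussian part and non-deterministic strictly stable processes. It allows $X_t$ to be lattice or singular.

\begin{Theorem}\label{T4}
Suppose that $|\im\Psi|\le K\re\Psi$ and that $\varepsilon\le\PP(X_t>0)\le1-\varepsilon$ for all $t>0$, where $\varepsilon>0$. Let $h_b$ be the density of $A_t^b$ on $(0,t)$. There is $C=C(K,\varepsilon)$ such that, for all $b\in\R$, $0<a<t$ and $k\ge0$,
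\begin{equation}\label{dom}
|h_b^{(k)}(a)|\le\frac{C^{k+1}k!}{\min(a,t-a)^k}\,h_0(a).
\end{equation}
\end{Theorem}

\subsection{Some corollaries}

We first return to \eqref{V}. For real $\alpha$, put $U^\alpha_\pm(dz)=\int e^{-\alpha s}U_\pm(ds,dz)$, and let
\[
\mathcal K=U_+^{p+q}*U_-^q,\qquad\mathcal K'=U_-^{p+q}*U_+^q,\qquad\gamma=-\inf_{\lambda\in\R}\log\E e^{\lambda X_1}\ge0.
\]

\begin{Corollary}\label{C1}
For every L\'evy process, $q>0$ and $p,b,y\in\R$,
\begin{equation}\label{Vf}
V=\PP(X_{e(q)}>y)-pq\int_{(-\infty,b]}\mathcal K'\big((y-z,\infty)\big)\,\mathcal K(dz).
\end{equation}
If neither $X$ nor $-X$ is a subordinator, then $V<\infty$ if and only if $p\ge-q-\gamma$.
\end{Corollary}

\begin{proof}
By \eqref{wh}, for every real $\alpha$,
\begin{equation}\label{prod}
\int_0^\infty e^{-\alpha r}\PP(\oX_r\in dz,X_r-\oX_r\in dz')\,dr=U^\alpha_+(dz)U^\alpha_-(dz'),
\end{equation}
and similarly for the infimum. Formula \eqref{Vf} follows from \eqref{path} with $\alpha=p+q$ and $\beta=q$, Lemma \ref{Das} and Tonelli's theorem.

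For sufficiency it is enough to take $p=-q-\gamma$. The function $\log\E e^{\lambda X_1}$ is lower semicontinuous and tends to $\infty$ as $|\lambda|\to\infty$, so it has a minimizer $\lambda_0$. Apply \eqref{prod} to the Esscher transform of $X$ with parameter $\lambda_0$. It shows that $e^{\lambda_0z}U_\pm^q(dz)$ are finite, and that $e^{\lambda_0z}U_\pm^{-\gamma}(dz)$ are multiples of renewal measures, hence uniformly bounded on unit intervals. So $e^{\lambda_0z}\mathcal K(dz)$ and $e^{\lambda_0z}\mathcal K'(dz)$ are also uniformly bounded on unit intervals.

If $\lambda_0<0$, then $\mathcal K((-\infty,b])<\infty$, and $\mathcal K'$ is finite because $U_-^{-\gamma}$ is. If $\lambda_0>0$, then likewise $\mathcal K'((y-b,\infty))<\infty$ and $\mathcal K$ is finite. In both cases $V<\infty$. If $\lambda_0=0$, then $V=q\,\E\int_0^\infty e^{-q(t-A_t^b)}\one_{\{X_t>y\}}dt$. The times with $X_t>b$ contribute at most $1$. There are $t_1,c>0$ such that, from any point of $(y,b]$, the process stays above $b$ during $[t_1,t_1+1]$ with probability at least $c$. By the strong Markov property, the times with $y<X_t\le b$ contribute at most a convergent geometric series.

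Now let $\alpha=p+q<-\gamma$. Define $\psi_L$ by $e^{t\psi_L(\lambda)}=\E[e^{\lambda X_t};\ |\Delta X_s|\le L\text{ for }s\le t]$. By monotonicity and compactness, $\min\psi_L\uparrow-\gamma$ as $L\to\infty$. Choose $L$ with $\min\psi_L>\alpha$, restrict to paths with no jump larger than $L$, and tilt at the minimizer of $\psi_L$. The tilted process is centred and has bounded jumps. By the invariance principle, its probability of staying in $[-z_0,z_0]$ up to time $r$ decays at an exponential rate that tends to $0$ as $z_0\to\infty$. Thus $\int_0^\infty e^{-\alpha r}\PP(\sup_{s\le r}|X_s|\le z_0)\,dr=\infty$ for large $z_0$. So \eqref{prod} gives infinite mass to a bounded set. Since $U_+^q$ and $U_-^q$ have unbounded supports, the integral in \eqref{Vf} is infinite.
\end{proof}

\begin{Remark}
For $p>-q$ and $y\ge b$, formula \eqref{Vf} is Theorem 3.1 of \cite{WZY}. Their $K_q$ is $\mathcal K$ normalized. By \eqref{split} below, with $\alpha$ and $\beta$ interchanged, their $F_1(z)$ equals $-\frac p{p+q}\PP(\oX_{e(q)}+\uX'_{e(p+q)}>z)$. Exponential moments of the total sojourn time are characterized in \cite{AIM}.
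\end{Remark}

\begin{Corollary}\label{C2}
There is an absolute constant $C$ such that, for every symmetric L\'evy process and all $b\in\R$, $0<a<t$ and $k\ge0$,
\[
|h_b^{(k)}(a)|\le\frac{C^{k+1}k!}{\min(a,t-a)^k}\cdot\frac1{\pi\sqrt{a(t-a)}}.
\]
\end{Corollary}
\begin{proof}
If $X$ is not compound Poisson, then $\PP(X_t>0)=1/2$ and $\kappa_\pm(q,0)=\sqrt q$. So $h_0$ is \eqref{arc}, and Theorem \ref{T4} applies. Otherwise, add $\delta$ times an independent Brownian motion, use the level $b+\sqrt\delta$, and let $\delta\downarrow0$. The occupation times converge almost surely, and the bounds pass to the limit by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Fix $\alpha,\beta>0$ and $\theta\in\ii\R$, and put
\[
R(b)=\int_0^\infty\E e^{-\alpha A_t^b-\beta(t-A_t^b)-\theta X_t}\,dt,\qquad w=\frac1{\kappa_-(\alpha,\theta)\kappa_+(\beta,\theta)}.
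\]
By \eqref{kappa}, there are finite signed measures $\rho_+$ on $[0,\infty)$ and $\rho_-$ on $(-\infty,0]$ with
\[
\int e^{-\eta z}\rho_+(dz)=\frac{\kappa_+(\beta,\eta)}{\kappa_+(\alpha,\eta)},\qquad
\int e^{-\eta z}\rho_-(dz)=\frac{\kappa_-(\alpha,\eta)}{\kappa_-(\beta,\eta)}.
\]
Indeed, $\rho_\pm$ is the convolution exponential of a finite signed measure on $\R_\pm$. In particular $\rho_+(\{0\})=1$.

\begin{Proposition}\label{P4}
We have $R(b)=w\int_{[0,b]}e^{-\theta z}\rho_+(dz)$ for $b\ge0$, and $R(b)=w\int_{(b,0]}e^{-\theta z}\rho_-(dz)$ for $b<0$. In particular, $R(0)=w$.
\end{Proposition}

\begin{proof}
By \eqref{path},
\begin{equation}\label{Rm}
R(b)=\frac1{\beta+\Psi(\ii\theta)}+(\beta-\alpha)\,m((-\infty,b]),
\end{equation}
where $m(dz)=\iint e^{-\alpha r-\beta s}\E[e^{-\theta X_{r+s}};M_{r,s}\in dz]\,dr\,ds$. Let $\lambda\in\ii\R$ and $\eta=\theta+\lambda$. Lemmas \ref{WH} and \ref{Das} give $\int e^{-\lambda z}m(dz)=w/(\kappa_+(\alpha,\eta)\kappa_-(\beta,\eta))$. Since $\kappa_+(q,\eta)\kappa_-(q,\eta)-q$ does not depend on $q$,
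\begin{equation}\label{split}
\frac{\beta-\alpha}{\kappa_+(\alpha,\eta)\kappa_-(\beta,\eta)}=\frac{\kappa_+(\beta,\eta)}{\kappa_+(\alpha,\eta)}-\frac{\kappa_-(\alpha,\eta)}{\kappa_-(\beta,\eta)}.
\end{equation}
Thus $(\beta-\alpha)m(dz)=we^{-\theta z}(\rho_+-\rho_-)(dz)$. The first term of \eqref{Rm} equals $w\int e^{-\theta z}\rho_-(dz)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $\varphi,\chi$ be continuous with compact support in $(0,\infty)$. Inverting $R(0)=w$ gives, for almost every $t$,
\[
\E\big[\varphi(A_t^0)\chi(t-A_t^0)e^{-\theta X_t}\big]=\int_0^t\varphi(a)\chi(t-a)\int e^{-\theta y}\big(n_-(a)*n_+(t-a)\big)(dy)\,da.
\]
By \eqref{n}, the right side is a convolution of two bounded functions of compact support. Both sides are therefore continuous, and they agree for all $t$. The masses at $0$ and $t$ follow from right-continuity of the paths and, if $X$ is not compound Poisson, from the fact that it spends no time at $0$.

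(ii) Let $S(b)$ be the contribution of $\{\tau_b>t\}$ to $R(b)$, and let $\widehat Q(b)=\int e^{-\alpha u-\beta v-\theta z}\,dQ_b$. We claim that
\begin{equation}\label{RSQ}
R(b)=S(b)+w\,\widehat Q(b).
\end{equation}
For $b\ge0$, integrate against $\lambda e^{-\lambda b}db$ with $\lambda>0$, and put $\eta=\theta+\lambda$. By Proposition \ref{P4} and \eqref{wh}, the transforms of $R$ and $S$ are
\[
w\,\frac{\kappa_+(\beta,\eta)}{\kappa_+(\alpha,\eta)}\qquad\text{and}\qquad w\,\frac{\kappa_+(\beta,\theta)}{\kappa_+(\alpha,\eta)}.
\]
For $\widehat Q$, separate the levels that $H^+$ passes by its drift $d_+$ from those that it passes by a jump. The compensation formula gives the transform
\[
\frac1{\kappa_+(\alpha,\eta)}\Big(\lambda d_++\int e^{-\beta v}(e^{-\theta z}-e^{-\eta z})\Lambda(dv,dz)\Big)=\frac{\kappa_+(\beta,\eta)-\kappa_+(\beta,\theta)}{\kappa_+(\alpha,\eta)}.
\]
For $b<0$, integrate against $\lambda e^{\lambda b}db$ and put $\eta=\theta-\lambda$. The same three formulas hold with $\kappa_-$ in place of $\kappa_+$ and with $\alpha,\beta$ interchanged. So \eqref{RSQ} holds for almost every $b$.

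The functions $R$ and $S$ are right-continuous, and so is $\widehat Q$. Indeed, if $H^\pm$ is compound Poisson, the triple defining $Q_b$ is constant on a right neighbourhood of $b$. Otherwise the potential measure of $H^\pm$ has no atoms, so almost surely no jump of $(T^\pm,H^\pm)$ starts or ends at height $b$. The triple is then continuous from the right at $b$. Hence \eqref{RSQ} holds for all $b$.

Since $w=R(0)$ is the transform of $\omega$, inversion gives \eqref{main} for almost every $t$. For bounded continuous $f$ both sides are right-continuous in $t$. This proves \eqref{main} for all $t$.

(iii) Here $\omega_s$ has no mass at $a=0$ or $a=s$ for $s>0$. Also $X_t$ has no atoms \cite[Theorem 27.4]{Sa}, so \eqref{main} with $f=1$ gives $Q_b(u+v=t)=\PP(\tau_b=t)=0$. Now insert (i) in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Call a Borel set $N\subset\R^2$ \emph{thin} if every section $\{a:(a,y)\in N\}$ is Lebesgue null. Translates of thin sets are thin. It suffices to show that thin sets have probability zero on the event in question.

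\emph{Step 1: some jump crosses the level}, meaning that exactly one of $X_{s-},X_s$ is at most $b$. We vary the time of this jump, as in the stratification method \cite{DLS}. List in random order the jumps in $[0,t]$ of absolute size above a given $\delta>0$. Condition on everything except the time $U$ of one of them, of size $J$, and let $Y$ be the path without this jump. Then $U$ is uniform, $X_t$ is fixed, and $A_t^b=g(U)$, where
\[
g(u)=\int_0^u\one_{\{Y_s\le b\}}ds+\int_u^t\one_{\{Y_s+J\le b\}}ds.
\]
Almost surely, the jump crosses the level exactly when $g'(U)\ne0$. The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a null set. A countable union over $\delta$ and over the jumps settles this case. It also settles the theorem for compound Poisson processes.

\emph{Step 2: $b=0$.} Differentiating $R(0)=w$ along $(\alpha,\beta)\mapsto(\alpha+q,\beta+q)$ shows that $\omega_t$ satisfies the recursion of Lemma \ref{rec}, with $\pi_t$ replaced by the law of $(t\one_{\{X_t\le0\}},X_t)$. Let $L_n=tV_1\cdots V_n$, where the $V_i$ are uniform on $(0,1)$ and independent of each other and of $X$. Put $\xi_n=X_{L_{n-1}}-X_{L_n}$. Iterating the recursion shows that $\omega_t$ is the law of
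\[
\Big(\sum_{n\ge1}(L_{n-1}-L_n)\one_{\{\xi_n\le0\}},\ X_t\Big).
\]
If the sum lies in $(0,t)$, then for some $n$ exactly one of $\xi_n,\xi_{n+1}$ is non-positive. On each of these events the sum equals $\pm L_n$ plus a function of $X$ and $(L_m)_{m\ne n}$. Given these variables, $L_n$ has a density. So $\omega_t$ does not charge thin subsets of $(0,t)\times\R$.

\emph{Step 3: $b\ne0$ and $X$ is not compound Poisson.} If $0<A_t^b<t$, then $\tau_b<t$. A jump at $\tau_b$ almost surely crosses the level and is covered by Step 1. Otherwise $X_{\tau_b}=b$, and the strong Markov property and Step 2 apply, unless the path after $\tau_b$ stays on one side of $b$. In that case $\mathcal C$ occurs.

Finally, $\PP(\mathcal C)>0$ requires that $0$ be irregular for a half-line and that $X$ creep in the direction of $b$. The first condition forces bounded variation, and the second then forces $bd>0$ \cite[Theorems 6.5 and 7.11]{Ky}.
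\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}

\subsection{Analyticity}

The following estimate is proved in the Appendix. Write $D_c=\{u\in\mathbb C^k:\max_j|u_j-1|<c\}$.

\begin{Proposition}\label{P5}
Let $Z^1,\dots,Z^k$ be independent L\'evy processes whose exponents satisfy $|\im\Psi_j|\le K(1+\re\Psi_j)$. Let $S_\nu=\{\nu\}$ for $\nu\le k$, and let $S_{k+1},S_{k+2}$ be non-empty subsets of $\{1,\dots,k\}$. Put $L_\nu(u)=\sum_{j\in S_\nu}Z^j_{u_j}$. Let each $I_\nu$ be $\R$ or an open or closed half-line, let $\xi\in\R$, and set
\[
G(u)=\E\Big[e^{\ii\xi\sum_jZ^j_{u_j}}\prod_{\nu=1}^{k+2}\one_{\{L_\nu(u)\in I_\nu\}}\Big].
\]
There are $c\in(0,1/2)$ and $C$, depending only on $K$, such that $G$ extends holomorphically to $D_c$ with $|G|\le C^k$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume (i). Let $\varphi(m,x)=e^{\ii\xi x}\one_{\{m\le b,\,x>y\}}$ and $\widetilde F(r,s)=\int\varphi\,d(\mu_r*\check\mu_s)$. Fix $r_0,s_0\le t_0$ and put $a=r_0/2$. For $r>a$, iterate Lemma \ref{rec} until the remaining time falls below $a$. The mass left after $j$ steps is $\PP(rV_1\cdots V_j>a)$, which tends to $0$. Writing the intermediate times as $a+v_i(r-a)$, we obtain
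\begin{equation}\label{volt}
\mu_r=\sum_{j\ge1}\int_0^adw\int_{1=v_0>v_1>\dots>v_{j-1}>0}\frac{(r-a)^{j-1}\,dv_1\cdots dv_{j-1}}{\prod_{i=0}^{j-1}(a+v_i(r-a))}\ \pi_{t_1}*\dots*\pi_{t_j}*\mu_w,
\end{equation}
where $t_i(r)=(v_{i-1}-v_i)(r-a)$ for $i<j$, and $t_j(r)=a-w+v_{j-1}(r-a)$.

For complex $r$ with $|r-r_0|<ca$, we have $|t_i(r)/t_i(r_0)-1|<c$ for every $i$. The scalar weight in the $j$th term of \eqref{volt} then has total variation at most $2^{j-1}/(j-1)!$. Expand $\check\mu_s$ in the same way around $s_0$, with index $j'$, and convolve the two series.

In the term $(j,j')$, condition on the variables with laws $\mu_w$ and $\check\mu_{w'}$, and split according to the signs of the other $k=j+j'$ increments. The integral of $\varphi$ becomes a sum of at most $2^k$ functions as in Proposition \ref{P5}, times factors of modulus one. Here $Z^i$ is a copy of $X$ with time multiplied by $t_i(r_0)$, or by its counterpart for $s_0$. This factor is at most $t_0$, so (i) gives the hypothesis on $\Psi_i$. The holomorphic extensions are measurable in the parameters, because their Taylor coefficients are limits of difference quotients. Summing, we find that $\widetilde F$ extends holomorphically to
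\begin{equation}\label{bid}
|r-r_0|<cr_0/2,\qquad|s-s_0|<cs_0/2,
\end{equation}
and is bounded there by $\big(\sum_{j\ge1}(2C)^j2^{j-1}/(j-1)!\big)^2$. Using only the second expansion gives the same conclusion for $s\mapsto\PP(\uX_s\le b)$.

Take $\xi=0$ and $y=-\infty$. By Lemma \ref{Das}, $\PP(M_{r,s}\le b)$ is continuous on $(0,t_0)^2$. By \eqref{incl}, this forces $\PP(A^b_{r+s}=r)=0$. Hence $F=\widetilde F$ for all $\xi$ and $y$, and Cauchy's estimates give (ii).

Clearly (ii) implies (iii). Assume (iii), take $y=-\infty$ and let $b\to\infty$. Then $F(r,s)\to e^{-(r+s)\Psi(\xi)}$, so $|\Psi|e^{-(r+s)\re\Psi}\le C/r$. The choice $r=s=\frac12(1/t_0+\re\Psi)^{-1}$ gives (i).
\end{proof}

\subsection{Comparison of levels}

\begin{proof}[Proof of Theorem \ref{T4}]
Constants depend only on $K$ and $\varepsilon$. The hypotheses exclude compound Poisson processes, with or without drift, so $X_t$ has no atoms and we may replace $X$ by $-X$. We can thus assume that $s:=t-a\le r:=a$. Put $\kappa(q)=\kappa_+(q,0)$ and $D=\kappa(1/r)/\kappa(1/s)$. Since $q\kappa'(q)/\kappa(q)=\PP(X_{e(q)}>0)$,
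\begin{equation}\label{scal}
\kappa(q)\le\kappa(\lambda q)\le\lambda^{1-\varepsilon}\kappa(q),\qquad\lambda\ge1.
\end{equation}
In particular $D\ge s/r$. Subadditivity of renewal functions gives $U_\pm([0,s]\times\R)\ge c/\kappa_\pm(1/s,0)$. By \eqref{n}, Theorem \ref{T1}(i) and the continuity of $h_0$,
\begin{equation}\label{low}
h_0(a)\ge\frac c{r\kappa_-(1/r,0)\,s\kappa(1/s)}=\frac{cD}s.
\end{equation}

\emph{Step 1: concentration of $\oX_r$.} Let $\Delta(z)=\PP(\oX_{e(1/r)}\le z)$, and let $I$ be a closed interval of length $z>0$. We claim that
\begin{equation}\label{conc}
\PP(\oX_r\in I)\le C\Delta(z).
\end{equation}
The law of $\oX_{e(1/r)}$ is a multiple of a renewal measure, so $\PP(\oX_{e(1/r)}\in I)\le\Delta(z)$. By \eqref{wh}, also $\PP(X_{e(1/r)}\in I)\le\Delta(z)$. The event that $\oX_r\in I$ and $\oX$ is constant on $[r/2,r]$ has probability at most $\frac2r\int_{r/2}^r\PP(\oX_w\in I)\,dw\le C\Delta(z)$.

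If $\oX$ is not constant there, then $\oX_r$ equals $X_{r/2}$ plus the supremum of the later increments, which is independent of $X_{r/2}$. Let $\mathsf f_z$ be the probability measure with characteristic function $(1-|x|/z)^+$. The sector condition gives $e^{-r\re\Psi/2}\le C\re(1+r\Psi)^{-1}$. So, for any interval $I'$ of length $z$,
\[
\PP(X_{r/2}\in I')\le2\int e^{-r\re\Psi/2}\,d\mathsf f_z\le C\,\E\big(1-|X_{e(1/r)}|/z\big)^+\le C\Delta(z).
\]
This proves \eqref{conc}.

\emph{Step 2: a bound for $\Delta$.} For all $\alpha,\beta>0$,
\begin{equation}\label{key}
\PP(\oX_{e(\alpha)}+\uX'_{e(\beta)}\le0)\le2\kappa(\alpha)/\kappa(\beta).
\end{equation}
For $\beta\ge2\alpha$, this follows from \eqref{Rm} with $b=\theta=0$ and from $R(0)=\kappa(\alpha)/(\alpha\kappa(\beta))$. For $\beta<2\alpha$, the right side is at least $1$.

Put $\phi_z(s)=\PP(\uX_s\le-z)$. Suppose that $\phi:=\phi_z(2s)>0$, and let $n=\lceil1/\phi\rceil$. For $0\le j<n$, let $E_j$ be the event that $X_{2js}\le0$ and that $X$ reaches an infimum at most $X_{2js}-z$ on $[2js,2(j+1)s]$. Then $\PP(E_j)\ge\varepsilon\phi$, and $\PP(E_i\cap E_j)\le\phi^2$ for $i\ne j$. The second moment method gives $\phi_z(2ns)\ge\varepsilon^2/2$. Apply \eqref{key} with $\alpha=1/r$ and $\beta=1/(2ns)$, and then \eqref{scal}. We obtain
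\begin{equation}\label{Del}
\Delta(z)\le C\,\phi_z(2s)^{\varepsilon-1}D.
\end{equation}

\emph{Step 3: complex times.} Let $Z=\oX_r-b$. By \eqref{conc} and \eqref{Del}, $\PP(Z>0,\phi_Z(2s)>u)\le Cu^{\varepsilon-1}D$ for $0<u<1$. With $\vartheta=1-\varepsilon/2$, this gives $\E[\phi_Z(2s)^\vartheta;Z>0]\le CD$.

Take $\xi=0$ and $y=-\infty$, so that $F(r,s')=\PP(Z\le0)+\E[\phi_Z(s');Z>0]$. The proof of Theorem \ref{T3} and Lemma \ref{two} give $|\phi_z(s')|\le C\phi_z(2s)^\vartheta$ for complex $s'$ with $|s'-s|<cs$. Hence $|F(r,s')-\PP(Z\le0)|\le CD$. The bound on the bidisc \eqref{bid} gives $|F(r',s')-F(r,s')|\le Cs/r\le CD$ for $|r'-r|<cs$. Thus
\[
|F(a',t-a')-\PP(Z\le0)|\le CD\qquad\text{for complex }a'\text{ with }|a'-a|<cs.
\]
Since $h_b(a)=-\frac d{da}F(a,t-a)$, Cauchy's estimates and \eqref{low} give \eqref{dom}.
\end{proof}

\section{Examples}

\begin{Example}
Let $X$ be strictly stable with $\varrho=\PP(X_1>0)\in(0,1)$. Then $\kappa_+(q,0)=q^\varrho$, and \eqref{dens} gives
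\[
h_b(a)=\frac{\sin\pi\varrho}\pi\int_{u<a,\ v<t-a}(a-u)^{-\varrho}(t-a-v)^{\varrho-1}\,Q_b(du,dv,\R).
\]
By Theorems \ref{T3} and \ref{T4}, this function is real-analytic and at most $Ca^{-\varrho}(t-a)^{\varrho-1}$, uniformly in $b$. For standard Brownian motion and $b>0$, we have $u=\tau_b$ and $v=0$. We recover the classical density $e^{-b^2/(2a)}/(\pi\sqrt{a(t-a)})$.
\end{Example}

\begin{Example}\label{E2}
Let $X$ be compound Poisson with rate $1$ and any symmetric jump law without atoms. Then $\PP(X_t>0)=(1-e^{-t})/2$, so $\kappa_+(q,0)=\sqrt{2q/(q+1)}$ and $\kappa_-(q,0)=\sqrt{q(q+1)/2}$. In terms of modified Bessel functions, Theorem \ref{T1}(i) gives
\[
h_0(a)=\tfrac12e^{-t/2}I_0\big(\tfrac a2\big)\Big(I_0\big(\tfrac{t-a}2\big)+I_1\big(\tfrac{t-a}2\big)\Big).
\]
For $a=2$, the ratio of $h_0(a)$ to \eqref{arc} tends to $\sqrt{2\pi}\,e^{-1}I_0(1)>1.16$ as $t\to\infty$. So the constant in Corollary \ref{C2} cannot be $1$, even for $k=0$.
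\end{Example}

\section{Conclusion}

We have obtained the joint law of a L\'evy process and its occupation time of a half-line at a fixed time, with no assumption on the process. We have also identified where this law can be singular, when it is uniformly analytic, and when its transform is finite. Two questions remain. We do not know the best constant in Corollary \ref{C2}. Also, the necessity part of Theorem \ref{T3} uses the joint law with $X_t$; we have not characterized uniform analyticity for the law of $A_t^b$ alone.

\appendix
\section{The proof of Proposition \ref{P5}}

The use of triangular functions to choose scales, and to show that most jumps lie near a small set, comes from Arak \cite{Ar}. We combine it with two applications of Lemma \ref{two}. Constants depend only on $K$.

By Vitali's theorem, the conclusion is preserved under pointwise limits at real $u$. Add $\delta$ times independent Brownian motions to the $Z^j$, move the endpoint of $I_\nu$ by $\sqrt\delta$ (outwards if $I_\nu$ is closed, inwards if it is open), and let $\delta\downarrow0$. We may thus assume that each $Z^j$ has a Gaussian part. We may also assume that $I_\nu=\{x:\ell_\nu(x)>0\}$, where $\ell_\nu(x)=\pm(x-y_\nu)$.

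Let $\psi_\nu=\sum_{j\in S_\nu}\re\Psi_j$. Let $W_\nu$ be the difference of two independent copies of $L_\nu(\frac12,\dots,\frac12)$; its characteristic function is $e^{-\psi_\nu}$. Define $\delta_{\nu,n}$ for $n\ge1$ by
\[
\E\big(1-|W_\nu|/\delta_{\nu,n}\big)^+=e^{-n},
\]
so that $\delta_{\nu,n}\downarrow0$. Fix a smooth non-decreasing function $\sigma$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $\mathbf n\in\{1,2,\dots\}^{k+2}$, put $|\mathbf n|=\sum n_\nu\ge k+2$. Let $G_{\mathbf n}$ be $G$ with the $\nu$th indicator replaced by $\sigma(\ell_\nu(L_\nu(u))/\delta_{\nu,n_\nu})$.

\begin{Lemma}\label{LA}
There is $c_1\in(0,1/2)$, depending only on $K$, such that $G_{\mathbf n}$ extends holomorphically to $D_{c_1}$ with $|G_{\mathbf n}|\le e^{C|\mathbf n|}$.
\end{Lemma}

\begin{proof}
Write $\delta_\nu=\delta_{\nu,n_\nu}$.

\emph{Step 1: removing exceptional jumps.} Let $\mathsf f_\delta$ be the probability measure with characteristic function $(1-|x|/\delta)^+$. Then $\mathfrak m_\nu=e^{n_\nu-\psi_\nu}\mathsf f_{\delta_\nu}$ is a probability measure. By Jensen's inequality, $\int\psi_\nu\,d\mathfrak m_\nu\le\log\int e^{\psi_\nu}d\mathfrak m_\nu=n_\nu$. Put
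\begin{equation}\label{Gam}
\Gamma_\nu(z)=\int(1-\cos\eta z)\,\mathfrak m_\nu(d\eta)=1-e^{n_\nu}\E\big(1-|W_\nu-z|/\delta_\nu\big)^+.
\end{equation}
The function $\sqrt{\Gamma_\nu}$ is subadditive. If $\Pi_j$ is the L\'evy measure of $Z^j$, then $\sum_{j\in S_\nu}\int\Gamma_\nu\,d\Pi_j\le n_\nu$.

Call a jump $z$ of $Z^j$ exceptional if $\Gamma_\nu(z)>1/8$ for some $\nu$ with $j\in S_\nu$. The rates $\lambda_j$ of these jumps satisfy $\sum\lambda_j\le8|\mathbf n|$. Removing them leaves a L\'evy process $Y^j$ whose exponent satisfies $|\Phi_j-\Psi_j|\le2\lambda_j$.

The Poisson weights $\prod_je^{-\lambda_ju_j}(\lambda_ju_j)^{a_j}/a_j!$ are entire in $u$. On $D_{1/2}$, their absolute values sum to at most $e^{8|\mathbf n|}$. Conditioning on the exceptional jumps only shifts the $y_\nu$ and adds a factor of modulus one. It therefore suffices to prove the lemma with $Y^j$ in place of $Z^j$, uniformly in the $y_\nu$ and with the same $\delta_\nu$. From now on, $L_\nu$ is formed from the $Y^j$.

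Put $N_\nu=n_\nu+\sum_{j\in S_\nu}(1+\lambda_j)$. Each $j$ lies in at most three sets $S_\nu$, so $\sum N_\nu\le C|\mathbf n|$. The sector condition gives
\begin{equation}\label{sec}
\sum_{j\in S_\nu}\int|\Phi_j|\,d\mathfrak m_\nu\le CN_\nu,\qquad
\re(u_j\Phi_j)\ge-1-3\lambda_j\quad\text{if }|u_j-1|<c_0:=\frac1{2K+2}.
\end{equation}

\emph{Step 2: $L_\nu$ is a short sum of elements of $B=\{\Gamma_\nu\le1/2\}$.} Fix $\nu$ and $j\in S_\nu$, and put $\gamma_j=\int|\Phi_j|\,d\mathfrak m_\nu$. Let $\tau_0=0$ and $\tau_{i+1}=\inf\{t>\tau_i:\Gamma_\nu(Y^j_t-Y^j_{\tau_i})>1/8\}$. Every jump of $Y^j$ has $\Gamma_\nu\le1/8$. By subadditivity, $Y^j_t-Y^j_{\tau_i}\in B$ for $\tau_i\le t\le\tau_{i+1}$.

Stop the martingale $e^{\ii\eta Y^j_t}+\Phi_j(\eta)\int_0^te^{\ii\eta Y^j_s}ds$ at $\tau_1$ and integrate against $\mathfrak m_\nu$. This gives $\E\Gamma_\nu(Y^j_{\tau_1\wedge t})\le\gamma_jt$, so $\PP(\tau_1\le t)\le8\gamma_jt$. With $\beta=8e(1+\gamma_j)$, it follows that $\E e^{-\beta\tau_1}\le e^{-1}$, and hence $\PP(\tau_i\le2)\le e^{2\beta-i}$. So $R_j=\#\{i\ge0:\tau_i\le2\}$ satisfies $\E e^{R_j/2}\le e^{C(1+\gamma_j)}$.

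Let $B_m$ be the set of sums of at most $m$ elements of $B$. By independence and \eqref{sec},
\begin{equation}\label{short}
\PP(L_\nu(u)\notin B_m)\le e^{CN_\nu-m/2},\qquad u\in[0,2]^k.
\end{equation}

\emph{Step 3: $B_m$ meets few dyadic scales.} Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\sigma_0=\sigma\chi$ and $\sigma_l(x)=\chi(2^{-l}x)-\chi(2^{1-l}x)$ for $l\ge1$. Then $\sigma=\sum_{l\ge0}\sigma_l$ and $0\le\sigma_l\le1$. For $l\ge1$, $\sigma_l$ is supported in $[2^{l-1},2^{l+1}]$. The Fourier transforms of the $\sigma_l$ are bounded in $L^1$.

Let $J_m$ be the set of $l$ for which $\sigma_l(\ell_\nu(x)/\delta_\nu)\ne0$ at some $x\in B_m$. We claim that
\begin{equation}\label{count}
|J_m|\le Cme^{2n_\nu}.
\end{equation}
Let $P$ be the set of integer parts of the points of $B/\delta_\nu$. By \eqref{Gam}, $\PP(W_\nu/\delta_\nu\in(p-1,p+2))\ge e^{-n_\nu}/2$ for each $p\in P$. Hence $|P|\le6e^{n_\nu}$.

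For $l\in J_m$ with $2^l\ge4m$, the interval $[2^{l-2},2^{l+2}]$ therefore contains a number $\pm(\sum_{p\in P}a_pp-y_\nu/\delta_\nu)$ with integers $0\le a_p\le m$. The sign is that of $\ell_\nu$. Keeping every fifth such $l$ leaves $J$ positive numbers, each at least twice the previous one. Their $2^J$ subset sums are distinct, but can take at most $(Jm+1)^{|P|+1}$ values. Since $\log_2(1+x)\le2\sqrt x$, this classical pigeonhole argument gives $J\le4m(|P|+1)^2$. This proves \eqref{count}.

Put $p_{\nu,l}=\sup_{u\in[0,2]^k}\E\,\sigma_l(\ell_\nu(L_\nu(u))/\delta_\nu)$. By \eqref{short} and \eqref{count},
\begin{equation}\label{sump}
\sum_lp_{\nu,l}^{1/6}\le\sum_{m\ge1}|J_m|\,e^{(CN_\nu-(m-1)/2)/6}\le e^{C'N_\nu}.
\end{equation}

\emph{Step 4: summation.} For $\mathbf l\in\{0,1,\dots\}^{k+2}$, let
\[
g_{\mathbf l}(u)=\E\Big[e^{\ii\xi\sum_jY^j_{u_j}}\prod_\nu\sigma_{l_\nu}\big(\ell_\nu(L_\nu(u))/\delta_\nu\big)\Big].
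\]
By Fourier inversion and the second bound in \eqref{sec}, $g_{\mathbf l}$ extends holomorphically to $D_{c_0}$ with $|g_{\mathbf l}|\le e^{C|\mathbf n|}$. At real points, independence of $L_1,\dots,L_k$ gives
\[
|g_{\mathbf l}|\le\min\Big(\prod_{\nu\le k}p_{\nu,l_\nu},\ p_{k+1,l_{k+1}},\ p_{k+2,l_{k+2}}\Big)\le\prod_\nu p_{\nu,l_\nu}^{1/3}.
\]
Lemma \ref{two} with $\vartheta=1/2$ gives $|g_{\mathbf l}|\le e^{C|\mathbf n|}\prod_\nu p_{\nu,l_\nu}^{1/6}$ on a polydisc $D_{c_1}$. By \eqref{sump}, the series $\sum_{\mathbf l}g_{\mathbf l}$ converges uniformly there, and its sum is bounded by $e^{C|\mathbf n|}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
We return to the processes $Z^j$. Put $f_{\nu,1}(x)=\sigma(x/\delta_{\nu,1})$ and $f_{\nu,n}(x)=\sigma(x/\delta_{\nu,n})-\sigma(x/\delta_{\nu,n-1})$ for $n\ge2$. Let $\Delta_{\mathbf n}$ be $G$ with the $\nu$th indicator replaced by $f_{\nu,n_\nu}(\ell_\nu(L_\nu(u)))$. At real points, $G$ is the limit of the sums of $\Delta_{\mathbf n}$ over the cubes $\{1,\dots,N\}^{k+2}$. By Lemma \ref{LA}, $\Delta_{\mathbf n}$ extends to $D_{c_1}$ with $|\Delta_{\mathbf n}|\le e^{C|\mathbf n|}$.

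For an interval $I$ of length $\delta_{\nu,n}/2$,
\[
\PP\big(L_\nu(\tfrac12,\dots,\tfrac12)\in I\big)^2\le\PP(|W_\nu|\le\delta_{\nu,n}/2)\le2e^{-n}.
\]
By independence of increments, the same bound holds for $L_\nu(u)$ when all $u_j\ge1/2$. For $n\ge2$, the function $f_{\nu,n}$ is bounded by $1$ and vanishes outside $[-\delta_{\nu,n-1},\delta_{\nu,n-1}]$. So $\E|f_{\nu,n}(\ell_\nu(L_\nu(u)))|\le Ce^{-n/2}$ for all $n\ge1$. Taking the geometric mean of three bounds, as in Step 4, we get $|\Delta_{\mathbf n}|\le C^ke^{-|\mathbf n|/6}$ at the real points of $D_{c_1}$.

Apply Lemma \ref{two} with $\vartheta$ close enough to $1$, depending only on $K$. It gives $|\Delta_{\mathbf n}|\le C^ke^{-|\mathbf n|/12}$ on some $D_c$. Summing over $\mathbf n$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar} Arak, T.V.: On the approximation of $n$-fold convolutions of distributions having a non-negative characteristic function with accompanying laws. Theory Probab. Appl. 25, 221--243 (1980)
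\bibitem{ADP} Aurzada, F., D\"oring, L., Pitters, H.H.: Occupation times and areas derived from random sampling. arXiv:2406.09886
\bibitem{AIM} Aurzada, F., Iksanov, A., Meiners, M.: Exponential moments of first passage times and related quantities for L\'evy processes. Math. Nachr. 288, 1921--1938 (2015)
\bibitem{Be} Bertoin, J.: L\'evy Processes. Cambridge University Press (1996)
\bibitem{Br} Brandt, A.: A generalization of a combinatorial theorem of Sparre Andersen about sums of random variables. Math. Scand. 9, 352--358 (1961)
\bibitem{C99} Chaumont, L.: A path transformation and its applications to fluctuation theory. J. London Math. Soc. 59, 729--741 (1999)
\bibitem{C13} Chaumont, L.: On the law of the supremum of L\'evy processes. Ann. Probab. 41, 1191--1217 (2013)
\bibitem{Da} Dassios, A.: Sample quantiles of stochastic processes with stationary and independent increments. Ann. Appl. Probab. 6, 1041--1043 (1996)
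\bibitem{DLS} Davydov, Yu.A., Lifshits, M.A., Smorodina, N.V.: Local Properties of Distributions of Stochastic Functionals. American Mathematical Society (1998)
\bibitem{DK} Doney, R.A., Kyprianou, A.E.: Overshoots and undershoots of L\'evy processes. Ann. Appl. Probab. 16, 91--106 (2006)
\bibitem{GM} Gonz\'alez C\'azares, J.I., Mijatovi\'c, A.: Convex minorants and the fluctuation theory of L\'evy processes. arXiv:2105.15060
\bibitem{GZ} G\"otze, F., Zaitsev, A.Yu.: Estimates for the closeness of convolutions of probability distributions on convex polyhedra. arXiv:1812.07473
\bibitem{GR} Gu\'erin, H., Renaud, J.-F.: Joint distribution of a spectrally negative L\'evy process and its occupation time, with step option pricing in view. Adv. Appl. Probab. 48, 274--297 (2016)
\bibitem{KMR} Kwa\'snicki, M., Ma{\l}ecki, J., Ryznar, M.: First passage times for subordinate Brownian motions. Stochastic Process. Appl. 123, 1820--1850 (2013)
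\bibitem{Ky} Kyprianou, A.E.: Introductory Lectures on Fluctuations of L\'evy Processes with Applications. Springer (2006)
\bibitem{LLL} Landriault, D., Li, B., Lkabous, M.A.: On occupation times in the red of L\'evy risk models. arXiv:1903.03721
\bibitem{Le} L\'evy, P.: Sur certains processus stochastiques homog\`enes. Compositio Math. 7, 283--339 (1939)
\bibitem{PU} Pitman, J., Uribe Bravo, G.: The convex minorant of a L\'evy process. Ann. Probab. 40, 1636--1674 (2012)
\bibitem{Pi} Pitters, H.H.: A Poisson representation of the positive sojourn time of L\'evy processes. arXiv:2509.11776
\bibitem{Sa} Sato, K.: L\'evy Processes and Infinitely Divisible Distributions. Cambridge University Press (1999)
\bibitem{WZY} Wu, L., Zhou, J., Yu, S.: Occupation times of general L\'evy processes. arXiv:1604.00097
\end{thebibliography}

\end{document}
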